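\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\cinf}{C^\infty}
\newcommand{\half}{\tfrac12}

\begin{document}
\title[Real Resonances and Isopolar Surfaces]{Real Resonances and Compactness of Isopolar Surfaces with Funnel Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isopolar class of surfaces with hyperbolic funnel ends is compact in the smooth topology. Nothing is assumed about the lengths of the funnels, or about the size of the compact region in which the metric is arbitrary. Both turn out to be determined by the eigenvalues and resonances. The lengths are obtained from the relative scattering determinant at half-integer points. The distance to which the perturbation extends into the funnels is given by the exponential rate at which real resonances approach the negative half-integers.
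\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The spectrum of a closed surface confines its metric to a set which is compact in the $\cinf$ topology, by the theorem of Osgood-Phillips-Sarnak \cite{OPS}. On a surface of infinite area one replaces the spectrum by the poles of the continued resolvent, and a new way of losing compactness appears: part of the geometry may drift off to infinity. The existing compactness theorems exclude this by hypothesis. The purpose of this paper is to show that, for surfaces with funnel ends, the poles themselves exclude it.

Given $\ell_1,\dots,\ell_M>0$ with $M\ge1$, let $\Sigma$ be the disjoint union of the circles $\bbR/\ell_j\bbZ$. For $a\ge0$ set
\begin{equation}\label{eq.funnel}
Y_a=(a,\infty)_r\times\Sigma_\theta,\qquad ds^2=dr^2+\cosh^2r\,d\theta^2 .
\end{equation}
A smooth, complete, connected, orientable surface $(X,g)$ has \emph{funnel ends}, with \emph{funnel lengths} $\ell_j$, if the complement of some compact set is isometric to some $Y_a$. The metric and the topology of the compact set are unrestricted. We call the infimum of the admissible $a\ge0$ the \emph{radius} of the perturbation and denote it by $a(g)$. These are the surfaces of Guillop\'e-Zworski \cite{GZ} without cusps. Let $\calR_g$ be the set of poles of
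\[
R_g(s)=(\Delta_g+s(s-1))^{-1},
\]
eigenvalues and resonances alike, counted with multiplicity. Surfaces with the same set $\calR_g$ are \emph{isopolar}.

The first compactness theorem in this setting is due to Borthwick-Judge-Perry \cite[Theorem 1.4]{BJP1}. It concerns conformal perturbations of convex co-compact hyperbolic metrics, and assumes that the perturbations are supported in the convex cores (so that $a(g)=0$) and that $\sum\ell_j$ is uniformly bounded. For exactly hyperbolic surfaces the same authors later proved finiteness without the bound on the lengths \cite{BJP2}. In variable curvature the strongest result we know of is that of Borthwick-Perry \cite{BP}, extended to surfaces with cusps and boundary by Albin-Aldana-Rochon \cite{AAR}. It allows arbitrary perturbations, but all of the surfaces must coincide on one fixed neighborhood of infinity. Thus the funnel lengths are prescribed, and a bound on $a(g)$ is assumed.

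We will recover both pieces of information from $\calR_g$. The lengths are the easier part.

\begin{proposition}\label{prop.lengths}
For a surface with funnel ends, $\calR_g$ determines the number of funnels, the funnel lengths $\ell_1,\dots,\ell_M$ up to order, and the genus. In particular, isopolar surfaces with funnel ends are diffeomorphic.
\end{proposition}

The radius is given by an exact formula which involves only the real resonances. For integers $k\ge1$ let
\[
\delta_k=\min\Bigl\{\tfrac14,\ \dist\bigl(\half-k,\ \calR_g\cap\bbR\bigr)\Bigr\}.
\]

\begin{theorem}\label{thm.radius}
For every surface with funnel ends,
\[
a(g)=\limsup_{k\to\infty}\frac1{2k}\log\frac1{\delta_k}.
\]
Moreover $\delta_k\ge c_0e^{-(2k+1)a(g)}$ for all $k\ge1$, where $c_0>0$ is an absolute constant.
\end{theorem}

The proof has three ingredients. The first is that the scattering operator of a model funnel is a scalar multiple of a positive operator when $s$ is real and close to $\frac12+k$, and that the scalar changes sign at $\frac12+k$. As a result, the real resonances near $\frac12-k$ correspond to the points at which a certain self-adjoint family has the eigenvalue $1$. The second is an upper bound for this family in terms of $a(g)$. The third is a local uniqueness theorem for the wave equation, which shows that the exponential rate in the upper bound is attained by a single matrix element. Self-adjointness converts a large matrix element into a large eigenvalue, and the change of sign makes this eigenvalue positive on one side of $\frac12+k$. For this reason no sign or non-degeneracy condition on the perturbation is needed.

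These two results supply the hypothesis of the Borthwick-Perry theorem, and lead to our main result. Let $\bar X$ be the compactification of $X$ with boundary defining function $\rho=e^{-r}$, and let $\mathcal S^2$ be the bundle of symmetric $2$-tensors.

\begin{theorem}\label{thm.compact}
Let $(X_n,g_n)$ be any sequence of isopolar surfaces with funnel ends. After passing to a subsequence, there are a surface $(X,g)$ with funnel ends and diffeomorphisms $\Phi_n:X\to X_n$ such that $\Phi_n^*g_n=g$ outside a fixed compact set and
\[
\Phi_n^*g_n\to g\quad\text{in }\rho^{-2}\cinf(\bar X;\mathcal S^2).
\]
The limit $(X,g)$ belongs to the same isopolar class.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Theorem \ref{thm.compact} removes both hypotheses of \cite[Theorem 1.4]{BJP1}. For funnel ends it also removes the hypothesis of a common exterior from \cite[Theorem 1.1]{BP}. That theorem is used in our proof, and we do not reprove it.
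\item A conformally compact end of curvature $-1$ need not be a funnel. The exterior of a disc in the hyperbolic plane is an example. Our argument depends on the positivity described above, which fails for that end, and we make no claim about such ends or about cusps. For them the results of \cite{AAR,BP} are not improved here.
\end{enumerate}

It was asked in \cite{BJP1} whether the poles of a hyperbolic metric bound the length of the boundary of the convex core. The finiteness theorem of \cite{BJP2} shows that some bound exists, and Proposition \ref{prop.lengths} gives the exact value. For convex co-compact hyperbolic surfaces the length spectrum determines $\calR_g$ (see \cite[Theorem 3.1]{BJP1} and \cite[\S1]{BJP2}), so we also obtain:

\begin{corollary}
The length spectrum of a convex co-compact hyperbolic surface determines its genus, its number of funnels, and the lengths of the geodesics bounding its convex core.
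\end{corollary}

Several of the ideas below have antecedents. Guillarmou \cite{Gu} expressed the determinants of the conformal Laplacians at infinity through values of the scattering determinant and of Selberg's zeta function. The identity behind Proposition \ref{prop.lengths} is an explicit two-dimensional formula of the same kind. Locating resonances on the symmetry axis by following the eigenvalues of a self-adjoint family goes back to Lax-Phillips \cite{LP}. For potentials on the line, the length of the convex hull of the support is determined by the density of the resonances \cite{Zw}, and perturbations of the P\"oschl-Teller potentials, which arise from a funnel by separation of variables, are studied in \cite{Ar}. Our local uniqueness theorem is an analog of Simon's local Borg-Marchenko theorem \cite{Si}. It is proved by the boundary control method of Belishev and Belishev-Kurylev \cite{BK,KKL}, using volumes of domains of influence as in Oksanen \cite{Ok}.

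In \S\ref{sec.det} we recall the scattering theory and put the relative scattering determinant in self-adjoint form. Proposition \ref{prop.lengths} is proved in \S\ref{sec.lengths}, Theorem \ref{thm.radius} in \S\ref{sec.radius}, and Theorem \ref{thm.compact} in \S\ref{sec.compact}. Appendix \ref{app.local} contains the proof of the local uniqueness theorem.

\section{Relative scattering determinant}\label{sec.det}

Let $(X,g)$ have funnel ends, and identify the complement of a compact set with $Y_a$. The model surface is $F=Y_0$, with the Dirichlet condition at $r=0$, and its resolvent is $R_F(s)$. Throughout the paper we write
\[
s=\half+\nu,\qquad I_k=[k-\tfrac14,k+\tfrac14]\quad(k=1,2,\dots).
\]
The pairing $\langle\cdot,\cdot\rangle$ is the bilinear $L^2$ pairing.

\subsection{Scattering theory}
We use the following standard facts \cite{GZ,JS}; see also \cite[\S2, \S5.1]{BJP1}. The resolvent continues meromorphically to $\bbC$, with poles of finite rank. The essential spectrum is $[\frac14,\infty)$. The poles with $\re s>\frac12$ lie in $(\frac12,1)$ and correspond, with multiplicity, to the eigenvalues $s(1-s)$. The only possible pole on $\re s=\frac12$ is $s=\frac12$. It is simple, and its multiplicity is the rank of the residue.

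The scattering operator $S_g(s)$ acts on functions on $\Sigma$. It maps $f_1$ to $f_2$ when $(\Delta_g+s(s-1))u=0$ and $u\sim\rho^{1-s}f_1+\rho^sf_2$, and it is meromorphic in $s$, with $S_g(s)S_g(1-s)=I$. Its kernel, with respect to the measure $\frac12d\theta$ induced by $\rho^2g$, is the boundary value of $(2s-1)(\rho\rho')^{-s}R_g(s)$. The same holds for $S_F(s)$. The difference
\[
Q(\nu)=S_g(s)-S_F(s)
\]
is smoothing, and the relative scattering determinant is
\[
\tau_g(s)=\det\bigl(S_g(s)S_F(s)^{-1}\bigr).
\]

The resonances of $F$ are the zeros of the entire function
\[
Z_F(s)=\prod_{j=1}^MZ_{\ell_j}(s),\qquad Z_\ell(s)=\prod_{m\ge0}\bigl(1-e^{-(s+2m+1)\ell}\bigr)^2,
\]
which differs from their Hadamard product by the exponential of a polynomial \cite[\S2]{BJP2}. Let $P_g(s)$ be the Hadamard product of genus two over $\calR_g$. The factorization theorem of Guillop\'e-Zworski \cite[\S3]{GZ} (see also \cite{Bo}) then reads
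\begin{equation}\label{eq.factor}
\tau_g(s)=e^{q(s)}\,\frac{P_g(1-s)}{P_g(s)}\,\frac{Z_F(s)}{Z_F(1-s)},
\end{equation}
where $q$ is a polynomial.

\subsection{The model funnels}
Let $\{e_\alpha\}$ be a real orthonormal basis of $L^2(\Sigma,d\theta)$ with $-e_\alpha''=\omega_\alpha^2e_\alpha$. The function $(\cosh r)^{-1/2}w(r)e_\alpha(\theta)$ is annihilated by $\Delta+s(s-1)$ if and only if
\[
-w''+\frac{\omega^2+\frac14}{\cosh^2r}\,w+\nu^2w=0,\qquad\omega=\omega_\alpha .
\]
This is Legendre's equation in the variable $\tanh r$. The solution asymptotic to $e^{-\nu r}$ is
\begin{equation}\label{eq.w}
w_\omega(\nu,r)=e^{-\nu r}\sum_{j\ge0}\frac{(\frac12+i\omega)_j(\frac12-i\omega)_j}{j!\,(1+\nu)_j}\,(1+e^{2r})^{-j}.
\end{equation}
All terms of the series are positive when $\nu\ge0$. For fixed $\omega$ we have
\begin{equation}\label{eq.w.asymp}
w_\omega(\nu,r)=e^{-\nu r}\bigl(1+\mathcal O(|\nu|^{-1})\bigr),\qquad\re\nu\ge1,
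\end{equation}
uniformly in $r\ge0$. We set
\[
u_\alpha(\nu)=(\cosh r)^{-1/2}w_{\omega_\alpha}(\nu,r)e_\alpha(\theta).
\]

\begin{lemma}\label{lem.model}
We have $S_F(s)^{-1}=-\sin(\pi\nu)D(\nu)$, where $D(\nu)e_\alpha=d_{\omega_\alpha}(\nu)e_\alpha$ and
\[
d_\omega(\nu)=\frac{\Gamma(\nu)\Gamma(\nu+1)}{(\cosh\pi\omega+\sin\pi\nu)\,\Gamma(\nu+\frac12+i\omega)\Gamma(\nu+\frac12-i\omega)}.
\]
For $\nu\in I_k$ and all real $\omega$,
\begin{equation}\label{eq.d}
\frac1{2\cosh\pi\omega}\le d_\omega(\nu)\le7 .
\end{equation}
\end{lemma}

\begin{proof}
The solution $w_\omega(-\nu,r)+\sigma w_\omega(\nu,r)$ vanishes at $r=0$ when $\sigma$ is the eigenvalue of $S_F(s)$. So the eigenvalue of $S_F(s)^{-1}$ is $-w_\omega(\nu,0)/w_\omega(-\nu,0)$. At $r=0$ the hypergeometric series \eqref{eq.w} has argument $\frac12$, and \cite[(15.4.30)]{DLMF} gives
\[
w_\omega(\nu,0)=\frac{2^{-\nu}\sqrt\pi\,\Gamma(1+\nu)}{\prod_\pm\Gamma(\frac34+\frac\nu2\pm\frac{i\omega}2)}.
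\]
The reflection and duplication formulas give
\begin{align*}
\prod_\pm\Gamma(\tfrac34-\tfrac\nu2\pm\tfrac{i\omega}2)\Gamma(\tfrac14+\tfrac\nu2\mp\tfrac{i\omega}2)&=\frac{2\pi^2}{\cosh\pi\omega+\sin\pi\nu},\\
\prod_\pm\Gamma(\tfrac34+\tfrac\nu2\pm\tfrac{i\omega}2)\Gamma(\tfrac14+\tfrac\nu2\pm\tfrac{i\omega}2)&=2^{1-2\nu}\pi\prod_\pm\Gamma(\nu+\half\pm i\omega).
\end{align*}
Dividing these and using $1/\Gamma(1-\nu)=\Gamma(\nu)\sin(\pi\nu)/\pi$ yields the formula for $d_\omega$.

For $\nu\in I_k$, the factor $\cosh\pi\omega+\sin\pi\nu$ lies between $\frac14\cosh\pi\omega$ and $2\cosh\pi\omega$. The quotient
\[
\frac{|\Gamma(x+i\omega)|^2}{\Gamma(x)^2}=\prod_{j\ge0}\Bigl(1+\frac{\omega^2}{(x+j)^2}\Bigr)^{-1}
\]
is nondecreasing in $x>0$, so for $x\ge\frac12$ it lies between $1/\cosh\pi\omega$ and $1$. Finally, by log-convexity of $\Gamma$,
\[
1\le\frac{\Gamma(\nu)\Gamma(\nu+1)}{\Gamma(\nu+\frac12)^2}\le\frac{\nu+\frac12}{\nu}\le\frac53 .
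\]
These three estimates imply \eqref{eq.d}.
\end{proof}

\subsection{Self-adjoint form of the determinant}
Write $Q_{\alpha\beta}=\langle Qe_\beta,e_\alpha\rangle$. By a \emph{test function of type $\alpha$} we mean a function $h_0(r)e_\alpha(\theta)\in L^2(Y_a)$ which vanishes for large $r$. It may be regarded as a function on either $X$ or $F$.

\begin{lemma}\label{lem.Q}
If $h,h'$ are test functions of types $\alpha,\beta$, then
\begin{equation}\label{eq.RQ}
\bigl\langle(R_g(s)-R_F(s))h',h\bigr\rangle=\frac{Q_{\alpha\beta}(\nu)}{2\nu}\,\langle u_\alpha(\nu),h\rangle\langle u_\beta(\nu),h'\rangle .
\end{equation}
For real $\nu\ge\frac34$ the operator $Q(\nu)$ is real, self-adjoint and trace class, it is continuous in trace norm, and
\begin{equation}\label{eq.Qnorm}
\|Q(\nu)\|\le Ce^{2a\nu}
\end{equation}
with $C$ an absolute constant. For fixed $\alpha,\beta$ and large $k$, the function $Q_{\alpha\beta}$ is holomorphic on $|\nu-k|\le\frac12$, and
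\begin{equation}\label{eq.Qcomplex}
\sup_{|\nu-k|\le1/2}|Q_{\alpha\beta}(\nu)|=\mathcal O(e^{2ak}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\re s>1$, and compress $R_g(s)-R_F(s)$ to $L^2(Y_a)$. Every function in the range is a square-integrable solution of the homogeneous equation on $Y_a$, so its $\alpha$-th Fourier component is a multiple of $u_\alpha$. The operator equals its transpose. Its $(\alpha,\beta)$ block is therefore $c_{\alpha\beta}\,u_\alpha\otimes u_\beta$ for some scalar $c_{\alpha\beta}$. Since $u_\alpha\sim\sqrt2\rho^se_\alpha$ and the boundary measure is $\frac12d\theta$, taking boundary values gives $Q_{\alpha\beta}=2\nu c_{\alpha\beta}$. This proves \eqref{eq.RQ}, which extends meromorphically to all $s$.

Let $A=\{a<r<a+1\}$. For real $\nu\ge0$ define $J(\nu):L^2(\Sigma)\to L^2(A)$ by
\[
J(\nu)e_\alpha=n_\alpha^{-2}u_\alpha|_A,\qquad n_\alpha^2=\int_a^{a+1}w_{\omega_\alpha}(\nu,r)^2\,dr .
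\]
The vectors $Je_\alpha$ are orthogonal, with norms $n_\alpha^{-1}$. The terms $j=0,1$ of \eqref{eq.w} show that $n_\alpha\ge c(1+\omega_\alpha^2)$, locally uniformly in $\nu$. Hence $J(\nu)$ is a continuous family of Hilbert-Schmidt operators. Since $\langle u_\alpha,Je_\alpha\rangle=1$, formula \eqref{eq.RQ} gives
\begin{equation}\label{eq.QJ}
Q(\nu)=2\nu\,J(\nu)^*\bigl(R_g(s)-R_F(s)\bigr)J(\nu).
\end{equation}
The qualitative assertions for $\nu\ge\frac34$ follow. The term $j=0$ of \eqref{eq.w} gives $\|J\|^2\le2\nu e^{2a\nu}/(1-e^{-2\nu})$, and each resolvent has norm at most $(\nu^2-\frac14)^{-1}$. This proves \eqref{eq.Qnorm}.

For the last assertion, apply \eqref{eq.RQ} to $h_\alpha$ and $h_\beta$, where $h_\alpha=1_A\,e^{-kr}(\cosh r)^{-1/2}e_\alpha$. For $|\nu-k|\le\frac12$ we have, by \eqref{eq.w.asymp},
\[
\langle u_\alpha,h_\alpha\rangle=\frac{e^{-(\nu+k)a}}{2k}\bigl(1+\mathcal O(k^{-1})\bigr),\qquad\|h_\alpha\|^2\le\frac{e^{-2ka}}{2k}.
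\]
Both resolvents are holomorphic on this disc, with norm $\mathcal O(k^{-2})$, and \eqref{eq.Qcomplex} follows.
\end{proof}

Since $D(\nu)$ is positive on $I_k$, we may define
\begin{equation}\label{eq.B}
B(\nu)=\sin(\pi\nu)\,D(\nu)^{1/2}Q(\nu)D(\nu)^{1/2},\qquad\nu\in I_k .
\end{equation}
The family $D(\nu)^{1/2}$ is bounded and strongly continuous. Thus $B(\nu)$ is self-adjoint and continuous in trace norm, and $B(k)=0$.

\begin{proposition}\label{prop.B}
For $k\ge1$ we have $\tau_g(\frac12+k)=1$. For $\nu\in I_k$, the point $\frac12-\nu$ belongs to $\calR_g$ if and only if $1$ is an eigenvalue of $B(\nu)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.model}, $S_gS_F^{-1}=I-\sin(\pi\nu)QD$. Hence $\tau_g(\frac12+\nu)=\det(I-B(\nu))$ on $I_k\setminus\{k\}$, and by continuity at $\nu=k$ as well. For $\nu\in I_k$ we have $s>1$, so $P_g(s)$ and $Z_F(s)$ are nonzero. The real zeros of $Z_F$ are integers, so $Z_F(1-s)\ne0$ also. By \eqref{eq.factor}, $\tau_g(s)$ vanishes exactly when $P_g(1-s)$ does.
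\end{proof}

\section{Lengths of the funnels}\label{sec.lengths}

The identity $\tau_g(\frac12+k)=1$ ties the values of $P_g$ at half-integers to those of $Z_F$, which can be computed.

\begin{proof}[Proof of Proposition \ref{prop.lengths}]
Cancelling common factors, we have
\[
\frac{Z_\ell(\frac12-k)}{Z_\ell(\frac12+k)}=\prod_{m=0}^{k-1}(1-e^{-x_m\ell})^2,\qquad x_m=2m+\tfrac32-k .
\]
The numbers $|x_m|$ are $\frac12,\frac32,\dots,k-\frac12$ in some order, and $\sum x_m=k/2$. Since $(1-e^{-x})^2=e^{|x|-x}(1-e^{-|x|})^2$, the product equals
\[
e^{\ell k(k-1)/2}\prod_{i=1}^k\bigl(1-e^{-(i-1/2)\ell}\bigr)^2 .
\]
Set $y_k=\log|P_g(\frac12-k)/P_g(\frac12+k)|$, which depends only on $\calR_g$. By \eqref{eq.factor} and Proposition \ref{prop.B}, there is a polynomial $p$ such that
\[
y_k-y_{k-1}=p(k)+2\sum_{j=1}^M\log\bigl(1-e^{-(k-1/2)\ell_j}\bigr),\qquad k\ge2 .
\]
The sum tends to zero as $k\to\infty$. Hence $\calR_g$ determines $p$, and then it determines the sum for every $k\ge2$.

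If $\ell$ is the smallest funnel length and occurs $N$ times, the sum is asymptotic to $-Ne^{-(k-1/2)\ell}$. This determines $\ell$ and $N$. We subtract the corresponding terms and repeat until the sum vanishes, which recovers $M$ and all of the $\ell_j$. The Euler characteristic is determined by $\calR_g$ according to \cite[Proposition 1.3]{BJP1}, and together with $M$ it gives the genus.
\end{proof}

Isopolar surfaces can therefore be compared with the same model $F$. The polynomial in \eqref{eq.factor} then carries no further information.

\begin{corollary}\label{cor.phase}
If $g$ and $g'$ are isopolar metrics with funnel ends, then $\tau_g=\tau_{g'}$.
\end{corollary}

\begin{proof}
By \eqref{eq.factor} and Proposition \ref{prop.lengths}, $\tau_g/\tau_{g'}=e^p$ for a polynomial $p$. By Proposition \ref{prop.B}, $e^p=1$ at each point $\frac12+k$, and we may assume $p(\frac32)=0$. Both determinants are real on $\frac12+I_1$, so $p$ has real coefficients. It therefore vanishes at every point $\frac12+k$, and $p=0$.
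\end{proof}

\section{Radius of the perturbation}\label{sec.radius}

Fix funnel coordinates near infinity. Continuing the lines $\theta=\mathrm{const}$ as unit speed geodesics gives a smooth map $\iota:\bbR\times\Sigma\to X$. In this section and in Appendix \ref{app.local}, $a$ denotes the least non-negative number such that $\iota$ is an isometric embedding of $Y_a$. The minimum exists because $Y_a$ is the increasing union of the $Y_{a'}$ with $a'>a$.

We will prove Theorem \ref{thm.radius} with $a$ in place of $a(g)$. The formula then shows that $a$ does not depend on the coordinates chosen, so that $a=a(g)$.

\subsection{Growth of the scattering operator}
We need to know that the exponent in \eqref{eq.Qnorm} cannot be lowered.

\begin{proposition}\label{prop.local}
If $0<c<a$, then there are indices $\alpha,\beta$ for which the sequence $e^{-2ck}Q_{\alpha\beta}(k)$, $k\ge1$, is unbounded.
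\end{proposition}

The proof uses the wave equation and is independent of the rest of this section. It is given in Appendix \ref{app.local}.

\subsection{Location of the real resonances}

\begin{proof}[Proof of Theorem \ref{thm.radius}]
By \eqref{eq.d}, \eqref{eq.Qnorm} and \eqref{eq.B},
\[
\|B(\nu)\|\le C|\nu-k|\,e^{(2k+1)a},\qquad\nu\in I_k,
\]
with $C$ an absolute constant. Proposition \ref{prop.B} then gives $\delta_k\ge c_0e^{-(2k+1)a}$. The upper limit in the theorem therefore lies in $[0,a]$, and we are done if $a=0$.

Suppose that $a>0$, and fix $c\in(a/2,a)$. Take $\alpha,\beta$ from Proposition \ref{prop.local}. By polarization, for one of the vectors $f=e_\alpha,\ e_\beta,\ e_\alpha+e_\beta$ the function
\[
\varphi(\nu)=\langle Q(\nu)f,f\rangle
\]
satisfies $e^{-2ck}|\varphi(k)|\to\infty$ along a subsequence. From now on $k$ is large and belongs to this subsequence. Note that $\varphi$ is real on $I_k$.

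Let $\varepsilon_k=e^{-2ck}$. By \eqref{eq.Qcomplex} and Cauchy's estimate, $\varphi'=\mathcal O(e^{2ak})$ on $I_k$. Since $a-c<c$,
\[
|\varphi(k\pm\varepsilon_k)-\varphi(k)|=\mathcal O(e^{2(a-c)k})=o(|\varphi(k)|).
\]
Thus $\varphi$ has the same sign at the two points $k\pm\varepsilon_k$, whereas $\sin\pi\nu$ has opposite signs there. Let $\nu_k$ be the one at which the product is positive. Then
\[
\sin(\pi\nu_k)\,\varphi(\nu_k)\ge\varepsilon_k|\varphi(k)|\to\infty .
\]
The vectors $v_k=D(\nu_k)^{-1/2}f$ are bounded, by \eqref{eq.d}, and
\[
\langle B(\nu_k)v_k,v_k\rangle=\sin(\pi\nu_k)\,\varphi(\nu_k).
\]
Hence the top of the spectrum of $B(\nu_k)$ exceeds $1$.

The top of the spectrum of $B(\nu)$ is continuous in $\nu$ and is zero at $\nu=k$. It therefore equals $1$ at some $\nu$ between $k$ and $\nu_k$. As $B(\nu)$ is compact, $1$ is an eigenvalue, and $\frac12-\nu\in\calR_g$ by Proposition \ref{prop.B}. We conclude that $\delta_k\le e^{-2ck}$ for infinitely many $k$. Letting $c\uparrow a$ completes the proof.
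\end{proof}

\section{Compactness of isopolar classes}\label{sec.compact}

We use the compactness theorem for a fixed exterior in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{BP}, \cite[Theorem 1]{AAR}}]\label{thm.BP}
Fix $\Sigma$ and $a>0$. Let $(X_n,g_n)$ be isopolar surfaces, in each of which the complement of a compact set is identified isometrically with $Y_a$. After passing to a subsequence, there are a smooth Riemannian surface $(X,g)$ and diffeomorphisms $\Phi_n:X\to X_n$ such that $\Phi_m\circ\Phi_n^{-1}$ is the identity on $Y_a$ for all $m,n$, and $\Phi_n^*g_n\to g$ in $\cinf$.
\end{theorem}

The normalization of the diffeomorphisms is made explicit in \cite{AAR}. The hypothesis there is the vanishing of the relative heat traces, which holds for isopolar surfaces with a common exterior by the Poisson formula; see \cite[\S2, \S4]{BP} and the introduction of \cite{AAR}.

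To identify the limit we need one more lemma.

\begin{lemma}\label{lem.closed}
Let $g_n$ and $g$ be metrics on $X$ which all equal \eqref{eq.funnel} on $Y_a$, where $X\setminus Y_a$ is compact. If $g_n\to g$ in $\cinf$ and $\calR_{g_n}=\calR$ for all $n$, then $\calR_g=\calR$.
\end{lemma}

\begin{proof}
Denote the multiplicities in $\calR$ and $\calR_g$ by $m(\zeta)$ and $m_g(\zeta)$. Choose $\psi\in\cinf_0(X)$ equal to $1$ outside $Y_{a+1}$. The coefficients of $E_n=\Delta_{g_n}-\Delta_g$ are supported in $X\setminus Y_a$ and tend to zero. The resolvent identity
\[
R_{g_n}(s)\psi\,\bigl(I+E_nR_g(s)\psi\bigr)=R_g(s)\psi
\]
continues meromorphically to $\bbC$. By elliptic regularity $\|E_nR_g(s)\psi\|\to0$, so
\begin{equation}\label{eq.conv}
\psi R_{g_n}(s)\psi\to\psi R_g(s)\psi
\end{equation}
in norm, locally uniformly on $\bbC\setminus\calR_g$.

Since $g_n\to g$ uniformly on $X$, the min-max values of $\Delta_{g_n}$ converge to those of $\Delta_g$. These values list the eigenvalues below $\frac14$ and are equal to $\frac14$ from then on, so they do not depend on $n$. Thus $m_g(\zeta)=m(\zeta)$ for $\re\zeta>\frac12$.

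By \eqref{eq.QJ} and \eqref{eq.conv}, the operators $Q_n(\nu)$ associated with $g_n$ converge to $Q(\nu)$ in trace norm for $\nu\in I_1$. Hence $\tau_{g_n}\to\tau_g$ on $\frac12+I_1$. By Corollary \ref{cor.phase}, $\tau_{g_n}$ does not depend on $n$, and so it equals $\tau_g$ identically. Comparing divisors in \eqref{eq.factor} gives
\[
m_g(\zeta)-m_g(1-\zeta)=m(\zeta)-m(1-\zeta).
\]
The multiplicities therefore agree for $\re\zeta<\frac12$ also.

It remains to consider $\zeta=\frac12$. As $R_F$ has no pole there, \eqref{eq.RQ} gives
\[
\half Q(0)=J(0)^*\bigl(\Res_{s=1/2}R_g(s)\bigr)J(0).
\]
It also shows that $Q(0)$ has the same rank as the compression of the residue to $A$. The residue is a symmetric operator of finite rank whose range consists of solutions of $(\Delta_g-\frac14)u=0$. By unique continuation, compression to $A$ does not change its rank, so $Q(0)$ has rank $m_g(\frac12)$.

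Now $S_F(\frac12)=-I$ by Lemma \ref{lem.model}, and $S_g(\frac12)^2=I$. Hence $\frac12Q(0)=\frac12(S_g(\frac12)+I)$ is a projection. In the same way $\frac12Q_n(0)$ is a projection of rank $m(\frac12)$. Integrating \eqref{eq.conv} over a small circle about $\frac12$ shows that $Q_n(0)\to Q(0)$ in norm. Projections at distance less than $1$ have equal rank, so $m_g(\frac12)=m(\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.compact}]
By Proposition \ref{prop.lengths}, the surfaces $(X_n,g_n)$ have the same $\Sigma$. By Theorem \ref{thm.radius}, $a(g_n)$ is independent of $n$. With $a=a(g_1)+1$, each $X_n$ therefore contains a compact set whose complement is isometric to $Y_a$.

Theorem \ref{thm.BP} now provides a subsequence, a limit $(X,g)$ and diffeomorphisms $\Phi_n$. The metrics $\Phi_n^*g_n$ and $g$ all equal \eqref{eq.funnel} on one copy of $Y_a$ with compact complement. Thus $g$ has funnel ends, and the convergence holds in $\rho^{-2}\cinf(\bar X;\mathcal S^2)$. By Lemma \ref{lem.closed}, the limit is in the same isopolar class.
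\end{proof}

\appendix

\section{Local uniqueness in the funnels}\label{app.local}

Here we prove Proposition \ref{prop.local}. We keep the notation $\iota$ and $a$ of \S\ref{sec.radius} and assume $a>0$. The first step is to continue the coordinates slightly past $r=a$.

\begin{lemma}\label{lem.collar}
For some $\varepsilon_0\in(0,a)$, the map $\iota$ is a smooth embedding of $(a-\varepsilon_0,\infty)\times\Sigma$, and there
\[
\iota^*g=dr^2+\kappa(r,\theta)^2d\theta^2,
\]
with $\kappa$ smooth, positive, and equal to $\cosh r$ for $r\ge a$.
\end{lemma}

\begin{proof}
The form of $\iota^*g$ is Gauss's lemma. By continuity $\kappa=\cosh a$ and $\partial_r\kappa=\sinh a$ at $r=a$. In particular $\iota$ is a local diffeomorphism at each point of $[a,\infty)\times\Sigma$.

Suppose that two distinct points $p_1,p_2$ of this set have the same image $x$. Transport $r$ from disjoint neighborhoods of $p_1,p_2$ to functions $r_1,r_2$ defined near $x$. The sets $\{r_1>a\}$ and $\{r_2>a\}$ are disjoint, because $\iota$ is injective on $Y_a$. Choose a unit vector $v\in T_xX$ with $dr_1(v)\ge0$ and $dr_2(v)\ge0$, and let $\gamma$ be the geodesic with initial velocity $v$. If $dr_i(v)=0$, then $(r_i\circ\gamma)''(0)=\tanh r_i(x)>0$. So in all cases $r_i(\gamma(t))>a$ for $i=1,2$ and small $t>0$, which is a contradiction.

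Thus $\iota$ is injective on $[a,\infty)\times\Sigma$. It is also proper on $[0,\infty)\times\Sigma$. If it were not injective on any $(a-\varepsilon,\infty)\times\Sigma$, there would be pairs of distinct points with equal images which converge to a single point of $\{r=a\}$. This is impossible for a local diffeomorphism.
\end{proof}

On a complete Riemannian surface let $L=\Delta-\frac14$ and $W(t)=\cos(t\sqrt L)$, so that $\|W(t)\|\le\cosh(t/2)$. For an open set $O$ write $O^T=\{x:\dist(x,O)<T\}$. Tataru's unique continuation theorem \cite{Ta} (see \cite{KKL} for the global form) states that a solution of $(\partial_t^2+L)u=0$ which vanishes on $(-T,T)\times O$ vanishes wherever $\dist(x,O)<T-|t|$. It has the following standard consequence:
\begin{equation}\label{eq.control}
\overline{\operatorname{span}}\,\{W(t)h:\ 0\le t<T,\ h\in\cinf_0(O)\}=L^2(O^T).
\end{equation}
Indeed, these waves are supported in $O^T$ by finite speed of propagation. If $v$ is orthogonal to all of them, then $W(t)v$ vanishes on $(-T,T)\times O$. Applying the theorem after mollifying in $t$ gives $v=0$ on $O^T$.

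\begin{proof}[Proof of Proposition \ref{prop.local}]
Suppose on the contrary that $Q_{\alpha\beta}(k)=\mathcal O(e^{2ck})$ for each pair $\alpha,\beta$, and put $\eta=a-c$. We will show that $\kappa=\cosh r$ in a neighborhood of $r=a$.

\smallskip
\emph{Step 1: the wave operators agree on $Y_a$ up to time $2\eta$.} Let $h,h'$ be test functions of types $\alpha,\beta$, and set
\[
K(t)=\langle W_g(t)h',h\rangle-\langle W_F(t)h',h\rangle,
\]
where $W_F$ is defined with the Dirichlet condition. The function $K$ is continuous, even, and $\mathcal O(e^{|t|/2})$. Since $\int_0^\infty e^{-kt}W(t)\,dt=kR(\frac12+k)$, formulas \eqref{eq.RQ} and \eqref{eq.w.asymp} give, for $k\ge1$,
\[
\mu_k:=\int_0^1x^{k-1}K(-\log x)\,dx=\half Q_{\alpha\beta}(k)\langle u_\alpha(k),h\rangle\langle u_\beta(k),h'\rangle=\mathcal O(e^{-2\eta k}).
\]
The function $K(-\log x)$ is integrable on $(0,1)$. Its Cauchy transform
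\[
\int_0^1\frac{K(-\log x)}{z-x}\,dx=\sum_{k\ge1}\mu_kz^{-k},\qquad|z|>1,
\]
thus continues holomorphically to $|z|>e^{-2\eta}$. By Stieltjes inversion, $K(-\log x)=0$ for $x>e^{-2\eta}$. Sums of test functions are dense in $L^2(Y_a)$, so
\begin{equation}\label{eq.waves}
\langle W_g(t)h',h\rangle=\langle W_F(t)h',h\rangle,\qquad|t|\le2\eta,\quad h,h'\in L^2(Y_a).
\end{equation}

\smallskip
\emph{Step 2: domains of influence have the same areas.} Let $h,h'\in\cinf_0(Y_a)$ be real and $0\le t,t'<\eta$. Since $\eta<a$, the corresponding waves on $F$ do not reach $r=0$. They coincide with waves on the complete cylinders $\bbR\times\Sigma$, so \eqref{eq.control} applies to them. On both $X$ and $F$ we have
\begin{gather*}
\langle W(t)h,W(t')h'\rangle=\half\bigl\langle(W(t+t')+W(t-t'))h,h'\bigr\rangle,\\
\int W(t)h=\cosh(t/2)\int h .
\end{gather*}
The second identity holds because the wave has compact support, so that its integral $y(t)$ satisfies $y''=y/4$ and $y'(0)=0$. By \eqref{eq.waves}, these quantities are the same on the two surfaces.

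Let $O_1,O_2\subset Y_a$ be bounded open sets and $0<T_1,T_2<\eta$. Let $u$ range over the real linear combinations of the waves $W(t)h$ with $h\in\cinf_0(O_i)$ and $0\le t<T_i$, $i=1,2$. By \eqref{eq.control}, these functions are dense in the real space $L^2(U)$, where $U=O_1^{T_1}\cup O_2^{T_2}$. Therefore
\[
\Area(U)=\sup_u\Bigl(\Area(U)-\|u-1_U\|^2\Bigr)=\sup_u\Bigl(2\int u-\|u\|^2\Bigr).
\]
It follows that $\Area(U)$ is the same in $X$ as in $F$. This is true of $\Area(O_1^{T_1})$ as well, and hence of $\Area(O_2^{T_2}\setminus O_1^{T_1})$.

\smallskip
\emph{Step 3: the areas determine $\kappa$.} Let $0<\varepsilon<T<\min(\varepsilon_0,\eta,1)$, let $\Lambda\subset\Sigma$ be an open arc, and take
\[
O_1=(a,a+2)\times\Sigma,\qquad O_2=(a,a+1)\times\Lambda,\qquad V_\varepsilon=O_2^T\setminus O_1^{T-\varepsilon}.
\]
Since $|dr|=1$, paths of length less than $T$ which start in $O_1$ stay in the coordinate region of Lemma \ref{lem.collar}. In particular,
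\[
O_1^{T-\varepsilon}=\{a-T+\varepsilon<r<a+2+T-\varepsilon\},
\]
and $V_\varepsilon$ lies in the layer $\{a-T<r\le a-T+\varepsilon\}$. Radial paths show that $V_\varepsilon$ contains all points of this layer with $\theta\in\Lambda$.

Conversely, let $\kappa_0>0$ be a lower bound for $\kappa$ on $\{r\ge a-T\}$. A path in this region from a point $(r,\theta)$ of the layer to $O_2$ has length at least
\[
\bigl((T-\varepsilon)^2+\kappa_0^2\dist(\theta,\Lambda)^2\bigr)^{1/2}.
\]
So $\dist(\theta,\Lambda)\le\sqrt{2T\varepsilon}/\kappa_0$ on $V_\varepsilon$. Consequently, in $X$,
\[
\Area(V_\varepsilon)=\varepsilon\int_\Lambda\kappa(a-T,\theta)\,d\theta+\mathcal O(\varepsilon^{3/2}).
\]
The same formula holds in $F$, with $\cosh r$ in place of $\kappa$. By Step 2, letting $\varepsilon\to0$ gives
\[
\int_\Lambda\kappa(a-T,\theta)\,d\theta=\int_\Lambda\cosh(a-T)\,d\theta
\]
for every arc $\Lambda$ and all small $T>0$. Thus $\kappa=\cosh r$ near $r=a$, and $\iota$ is an isometric embedding of $Y_{a-T}$ for small $T>0$. This contradicts the minimality of $a$.
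\end{proof}

\end{document}
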